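\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\mob}{mob}

\begin{document}

\title{A short proof of the continuity of mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann proved that the mobility of numerical cycle classes extends to a continuous homogeneous function which is positive exactly on the big cone.  We deduce this theorem, for any integral projective variety in any characteristic, from one estimate proved by one short induction.
\end{abstract}

\maketitle

\section{Introduction}

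Fix an integral projective variety $X$ of dimension $n$ over an algebraically closed field, and an integer $0 \leq k < n$.  The $k$-cycles modulo numerical equivalence form a lattice $N_{k}(X)_{\mathbb{Z}}$ in a real vector space $N_{k}(X)$.  We write $\Eff_{k}(X)$ for the closed convex cone generated by the effective classes.  Its elements are called pseudo-effective and its interior points are called big.  The notation $\alpha \preceq \beta$ means that $\beta - \alpha$ is pseudo-effective.

\cite[Conjecture 6.5]{delv11} proposed that bigness can be detected by counting the general points through which a cycle can be made to pass.  For $\alpha \in N_{k}(X)_{\mathbb{Z}}$, the mobility count $\mc(\alpha)$ is the supremum of the integers $b \geq 1$ such that a general $b$-tuple of points of $X$ lies on an effective cycle of class $\alpha$.  It is $0$ if there is no such $b$.

\begin{defn}[\cite{lehmann16}]
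For $\alpha \in N_{k}(X)_{\mathbb{Z}}$, the mobility is the growth rate
\begin{equation*}
\mob(\alpha) = \limsup_{m \to \infty} \frac{\mc(m\alpha)}{m^{\frac{n}{n-k}}/n!}.
\end{equation*}
\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{lehmann16}, which settled the conjecture.

\begin{thrm}[\cite{lehmann16}, Theorem 1.2] \label{maintheorem}
There is a unique continuous homogeneous function on $N_{k}(X)$ which agrees with $\mob$ on $N_{k}(X)_{\mathbb{Z}}$.  It has degree $\frac{n}{n-k}$, is positive on big classes, and vanishes on all other classes.
\end{thrm}

The difficult part is to show that $\mob$ tends to $0$ at the boundary of $\Eff_{k}(X)$.  We obtain this, together with the finiteness of $\mob$, from the following estimate.

\begin{thrm} \label{introbound}
Let $A$ be a very ample divisor on $X$, let $q$ be a positive integer, and set $B = q^{(n-1)!}A$.  If $\alpha \in N_{k}(X)_{\mathbb{Z}}$ satisfies $[A^{n-k}] \not\preceq \alpha$ and $B^{k} \cdot \alpha < B^{n}$, then
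\begin{equation*}
\mc(\alpha) \leq \frac{2^{n}}{q} B^{n}.
\end{equation*}
\end{thrm}

\begin{exmple}
For a curve class on a surface, the statement is that $\mc(\alpha) \leq 4qA^{2}$ whenever $[A] \not\preceq \alpha$ and $A \cdot \alpha < qA^{2}$.  To see this, move all the points onto an integral curve in $|A|$.  An effective cycle of class $\alpha$ cannot contain that curve, so it meets the curve in fewer than $qA^{2}$ points.
\end{exmple}

The cases of curves and divisors in the conjecture were already noted in \cite{delv11}.  In arbitrary codimension the only earlier proof we know is that of \cite{lehmann16}, whose results are used in \cite{fl17b}, \cite{xiao15}, and \cite{lehmann17}.  That proof sets up a calculus of families of cycles using Raynaud--Gruson flattening and treats divisors separately as a base case.  It then proves three bounds by three successive inductions \cite[Theorem 5.12]{lehmann16}, with hypersurfaces whose degrees are rounded fractional powers governed by two recursively defined arrays of exponents.

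We keep the geometric step of those inductions, which is due to Lehmann: specialize the points into a hypersurface $H$, and separate the components of a cycle which lie in $H$ from those which meet it properly.  Two changes remove most of the remaining work.

First, for a subvariety $Y \subset X$ we count points on all the cycles in $Y$ whose class on $X$ is $\preceq \beta$.  This collection is stable under discarding components.  The geometric step therefore becomes an inequality between three counts of the same kind (Lemma \ref{restriction}), and it can be checked on one cycle at a time.  No family needs to be intersected with $H$, stratified, or flattened.

Second, we let the polarization change during the induction.  For $q=1$ the first hypothesis of Theorem \ref{introbound} follows from the second.  So the bound for classes near the boundary, applied with a larger polarization, contains the bound for arbitrary classes.  One statement now controls both terms produced by the geometric step, and its base cases are points and the subvariety $Y$ itself.

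These arguments occupy Section \ref{mcsection}.  Sections \ref{prelimsection} and \ref{familysection} collect standard facts.  Section \ref{mobilitysection} deduces Theorem \ref{maintheorem}; on the interior of the cone it uses homogeneity and monotonicity, as \cite{lehmann16} does.  No result of \cite{lehmann16} is assumed.

\section{Preliminaries} \label{prelimsection}

Subvarieties are closed and integral, points are closed, divisors are Cartier, and cycles have integer coefficients.  A point lies on a cycle if it belongs to its support.  We need Bertini's theorem in the following form, which holds in every characteristic.

\begin{thrm}[\cite{jouanolou83}, Th\'eor\`eme 6.3] \label{bertini}
If $Y \subset \mathbb{P}^{N}$ is a subvariety of dimension at least $2$, then a general hyperplane section of $Y$ is an integral scheme.
\end{thrm}

\subsection{Cycles}
Numerical equivalence is taken in the sense of \cite[Section 19.1]{fulton84}, which allows $X$ to be singular.  The class $[Z]$ of a cycle supported on a subvariety of $X$ always means its class on $X$.  The degree identifies $N_{0}(X)$ with $\mathbb{R}$.  We put $N_{k}(X)_{\mathbb{Q}} = N_{k}(X)_{\mathbb{Z}} \otimes \mathbb{Q}$.

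If an effective divisor $H$ contains no component of an effective $r$-cycle $Z$, where $r \geq 1$, then $H \cdot Z$ is an effective $(r-1)$-cycle with support $H \cap \Supp(Z)$.  It follows that intersecting with a very ample divisor preserves the relation $\preceq$.  The next lemma is also well known; see \cite{fl17a} for more on these cones.

\begin{lem} \label{bigclasses}
\leavevmode
\begin{enumerate}
\item Every big class in $N_{k}(X)_{\mathbb{Q}}$ has a positive multiple which is the class of an effective cycle.
\item If $A$ is an ample divisor, then $[A^{n-k}]$ is big.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A convex cone has the same interior as its closure, so a big class is a non-negative combination of classes of subvarieties.  By Carath\'eodory's theorem we may take these to be linearly independent, and then the coefficients are rational.

(2) Choose subvarieties $V_{1},\ldots,V_{\rho}$ whose classes form a basis of $N_{k}(X)$, so that $\sum [V_{i}]$ is big.  For large $d$, each $V_{i}$ is cut out by members of $|dA|$.  Then $n-k$ general members containing $V_{i}$ meet properly in a cycle having $V_{i}$ as a component.  Hence $\sum [V_{i}] \preceq \rho d^{n-k}[A^{n-k}]$.
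\end{proof}

\section{Families of cycles} \label{familysection}

Families enter the proof only to show that points may be specialized.  This rests on the classical boundedness theorem of Chow and Grothendieck.

\begin{thrm}[\cite{grothendieck61}, Sections 2 and 3] \label{boundedness}
Let $Y \subset \mathbb{P}^{N}$ be a subvariety.  The subvarieties of $Y$ of given dimension and bounded degree have finitely many Hilbert polynomials.  The Hilbert scheme of closed subschemes of $Y$ with a given Hilbert polynomial is projective.
\end{thrm}

\begin{lem} \label{closedness}
Let $Y \subset X$ be a subvariety, and let $\Sigma \subset N_{r}(X)$ be a set of classes whose degrees with respect to a very ample divisor are at most $D$.  For each $b \geq 1$, the $b$-tuples lying on some effective $r$-cycle $Z$ in $Y$ with $[Z] \in \Sigma$ form a closed subset of $Y^{b}$.
\end{lem}

\begin{proof}
In the Hilbert scheme of $Y$, take the closure of the set of $r$-dimensional subvarieties of degree at most $D$.  By Theorem \ref{boundedness} it has finitely many irreducible components, each projective; give them the reduced structure.  Over each component the universal subscheme is flat and has a dense set of integral fibers.  It is therefore integral, and all its fibers have pure dimension $r$.

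Form all products $W$ of at most $D$ of these components, allowing repetition.  For $w \in W$ let $Z_{w}$ be the sum of the fundamental cycles of the corresponding fibers.  Every non-zero effective $r$-cycle in $Y$ of degree at most $D$ occurs in one of these finitely many families.  The members of one family are algebraically, and hence numerically, equivalent \cite[Sections 10.3 and 19.1]{fulton84}.  So the set in question is the union, over the families with class in $\Sigma$, of the projections to $Y^{b}$ of the closed sets
\begin{equation*}
\{ (w,y_{1},\ldots,y_{b}) \in W \times Y^{b} \mid y_{1},\ldots,y_{b} \in \Supp(Z_{w}) \}.
\end{equation*}
These projections are closed since $W$ is projective.
\end{proof}

\begin{rmk} \label{generalvsall}
Taking $Y = X$ and $\Sigma = \{\alpha\}$, we see that a dense set of $b$-tuples lie on effective cycles of class $\alpha$ if and only if all $b$-tuples do.  Since $X^{b}$ is irreducible, one of the families above then accounts for all of them.  Thus $\mc(\alpha)$ agrees with the count defined through families in \cite[Definition 4.1]{lehmann16}.
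\end{rmk}

\section{Mobility count} \label{mcsection}

We now introduce the count on which the induction runs.

\begin{defn}
Let $Y \subset X$ be a subvariety and let $\beta \in N_{r}(X)$.  A \emph{$\beta$-cycle in $Y$} is an effective $r$-cycle $Z$ supported on $Y$ with $[Z] \preceq \beta$.  We let $\mc(Y,\beta)$ be the supremum of the integers $b \geq 1$ such that every $b$-tuple of points of $Y$ lies on a $\beta$-cycle in $Y$, and we set it equal to $0$ if there is no such $b$.
\end{defn}

By Remark \ref{generalvsall} we have $\mc(\alpha) \leq \mc(X,\alpha)$ for $\alpha \in N_{k}(X)_{\mathbb{Z}}$.

\subsection{Restriction to a hypersurface}

The following inequality is our form of the geometric step in the proof of \cite[Theorem 5.12]{lehmann16}.  A related inequality for weighted counts appears in \cite[Section 8]{lehmann16}.

\begin{lem} \label{restriction}
Let $Y \subset X$ be a subvariety and let $H$ be an effective very ample divisor on $X$, not containing $Y$, such that $Y' = Y \cap H$ is integral.  For $r \geq 1$ and $\beta \in N_{r}(X)$,
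\begin{equation*}
\mc(Y,\beta) \leq \mc(Y',\beta) + \mc(Y',H \cdot \beta).
\end{equation*}
\end{lem}

\begin{proof}
Call the terms on the right $a$ and $b$; we may assume that they are finite.  Choose $a+b+1$ points of $Y'$ such that no $a+1$ of them lie on a $\beta$-cycle in $Y'$ and no $b+1$ of them lie on an $(H \cdot \beta)$-cycle in $Y'$.  This is possible because, by Lemma \ref{closedness}, we are avoiding finitely many proper closed subsets of the irreducible variety $(Y')^{a+b+1}$.

Let $Z$ be a $\beta$-cycle in $Y$.  Write $Z = Z_{1} + Z_{2}$, where $Z_{1}$ consists of the components contained in $H$.  Then $Z_{1}$ is a $\beta$-cycle in $Y'$ and $H \cdot Z_{2}$ is an $(H \cdot \beta)$-cycle in $Y'$.  Their supports cover $H \cap \Supp(Z)$, so at most $a+b$ of the chosen points lie on $Z$.
\end{proof}

\subsection{The main estimate}

Theorem \ref{introbound} follows from the case $Y = X$ of the next statement.

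\begin{thrm} \label{mainbound}
Let $Y \subset X$ be a subvariety of dimension $j \geq 1$ and let $\beta \in N_{r}(X)$ with $0 \leq r \leq j$.  Let $A$ be a very ample divisor on $X$, let $q$ be a positive integer, and set $B = q^{(j-1)!}A$.  Suppose that
\begin{equation*}
\textup{(a)} \ \ A^{j-r} \cdot [Y] \not\preceq \beta, \qquad \qquad \textup{(b)} \ \ B^{r} \cdot \beta < B^{j} \cdot Y.
\end{equation*}
Then
\begin{equation*}
\mc(Y,\beta) \leq \frac{2^{j}}{q} \, B^{j} \cdot Y.
\end{equation*}
\end{thrm}

When $q=1$ we have $B = A$, and (a) follows from (b) by intersecting with $A^{r}$.

\begin{proof}
If $r = j$, then (a) says that no positive multiple of $Y$ is a $\beta$-cycle, so $\mc(Y,\beta) = 0$.  This case does not use (b).  If $r=0$, then by (a) a $\beta$-cycle has fewer than $A^{j} \cdot Y$ points, and $A^{j} \cdot Y \leq \frac{1}{q} B^{j} \cdot Y$.

Now suppose that $0 < r < j$, and argue by induction on $j$.  The divisor $\frac{1}{q}B$ is a positive integer multiple of $A$.  Let $H$ be a general member of its linear series.  By Theorem \ref{bertini}, $Y' = Y \cap H$ is integral of dimension $j-1$, and
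\begin{equation*}
M := B^{j-1} \cdot Y' = \tfrac{1}{q} \, B^{j} \cdot Y.
\end{equation*}
By Lemma \ref{restriction}, it is enough to bound each of $\mc(Y',H \cdot \beta)$ and $\mc(Y',\beta)$ by $2^{j-1}M$.

For $\mc(Y',H \cdot \beta)$, use the induction hypothesis with $(B,1)$ in place of $(A,q)$.  Only (b) needs to be checked, and
\begin{equation*}
B^{r-1} \cdot (H \cdot \beta) = \tfrac{1}{q} \, B^{r} \cdot \beta < M.
\end{equation*}
Thus $\mc(Y',H \cdot \beta) \leq 2^{j-1}M$.

For $\mc(Y',\beta)$, use $(qA,q^{j-1})$ in place of $(A,q)$.  This replaces $B$ by $(q^{j-1})^{(j-2)!}qA = qB$.  Condition (a) persists, since $(qA)^{j-1-r} \cdot [Y']$ is a positive integer multiple of the pseudo-effective class $A^{j-r} \cdot [Y]$.  If $r = j-1$, this already gives $\mc(Y',\beta) = 0$.  If $r \leq j-2$, then (b) persists as well:
\begin{equation*}
(qB)^{r} \cdot \beta < q^{r+1}M \leq q^{j-1}M = (qB)^{j-1} \cdot Y'.
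\end{equation*}
The induction hypothesis then gives
\begin{equation*}
\mc(Y',\beta) \leq \frac{2^{j-1}}{q^{j-1}} \, (qB)^{j-1} \cdot Y' = 2^{j-1}M. \qedhere
\end{equation*}
\end{proof}

\section{The mobility function} \label{mobilitysection}

It remains to pass to the limit.  Until Corollary \ref{mobbound} we allow $\mob$ to take the value $\infty$.

\subsection{Basic properties}

Adding a fixed effective cycle $Z$ to our cycles shows that
\begin{equation} \label{addcycle}
\mc(\alpha) \leq \mc(\alpha + [Z]).
\end{equation}
Homogeneity follows from this as it does for the volume of a divisor; compare \cite[Lemma 2.2.38]{lazarsfeld04}.

\begin{lem} \label{homogeneity}
For $\alpha \in N_{k}(X)_{\mathbb{Z}}$ and any integer $a \geq 1$, we have $\mob(a\alpha) = a^{\frac{n}{n-k}}\mob(\alpha)$.
\end{lem}

\begin{proof}
We must show that the upper limit defining $\mob(\alpha)$ does not drop when $m$ is restricted to multiples of $a$.  Only those $m$ for which $m\alpha$ is the class of an effective cycle contribute.  In each residue class modulo $a$ which contains such an integer, fix one, $m_{0}$.  For any $m$ in that residue class, $m' = m + (a-1)m_{0}$ is divisible by $a$, and $\mc(m\alpha) \leq \mc(m'\alpha)$ by \eqref{addcycle}.  Since $m'-m$ is bounded, the claim follows.
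\end{proof}

We may therefore extend $\mob$ homogeneously to $N_{k}(X)_{\mathbb{Q}}$.  The extension is given by the same upper limit, taken over those $m$ for which $m\alpha \in N_{k}(X)_{\mathbb{Z}}$.

\begin{lem} \label{monotonicity}
If $\alpha,\beta \in N_{k}(X)_{\mathbb{Q}}$ and $\beta - \alpha$ is big, then $\mob(\alpha) \leq \mob(\beta)$.
\end{lem}

\begin{proof}
After rescaling, we may assume by Lemma \ref{bigclasses} (1) that $\alpha \in N_{k}(X)_{\mathbb{Z}}$ and that $\beta - \alpha$ is the class of an effective cycle.  Then $\mc(m\alpha) \leq \mc(m\beta)$ for all $m$ by \eqref{addcycle}.
\end{proof}

\subsection{Mobility and bigness}

As in \cite{lehmann16}, the lower bound comes from complete intersections.

\begin{lem} \label{lowerbound}
If $B$ is a very ample divisor, then $\mob([B^{n-k}]) \geq 1$.
\end{lem}

\begin{proof}
Choose $s_{0},\ldots,s_{n} \in H^{0}(X,B)$ with no common zero.  They define a finite surjection $X \to \mathbb{P}^{n}$, so the monomials of degree $d$ in the $s_{i}$ are linearly independent.  Those divisible by $s_{0}$ span a space $V$ of dimension $b = \binom{d+n-1}{n} \geq d^{n}/n!$.

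A section in $V$ can be given arbitrary values at $b$ general points of $X$.  So for $1 \leq i \leq n-k$ there is a section $f_{i} \in s_{i}^{d} + V$ vanishing at all of these points.  The $n+1$ sections
\begin{equation*}
f_{1},\ldots,f_{n-k},s_{n-k+1},\ldots,s_{n},s_{0}
\end{equation*}
of ample line bundles have no common zero, so any $i \leq n$ of them cut out a set of codimension $i$.  Thus the divisors of $f_{1},\ldots,f_{n-k}$ meet properly, in an effective cycle of class $d^{n-k}[B^{n-k}]$ through the $b$ points.  This shows that $\mc(d^{n-k}[B^{n-k}]) \geq d^{n}/n!$ for every $d \geq 1$.
\end{proof}

The upper bound is the asymptotic form of Theorem \ref{introbound}.

\begin{cor} \label{mobbound}
Let $B$ be a very ample divisor, let $q$ be a positive integer, and let $A$ be the $\mathbb{Q}$-divisor $q^{-(n-1)!}B$.  If $\alpha \in N_{k}(X)_{\mathbb{Q}}$ satisfies $[A^{n-k}] \not\preceq \alpha$ and $B^{k} \cdot \alpha < B^{n}$, then
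\begin{equation*}
\mob(\alpha) \leq \frac{2^{n}n!}{q} B^{n}.
\end{equation*}
For $q=1$ the first hypothesis follows from the second.
\end{cor}

\begin{proof}
Given $m \geq 1$ with $m\alpha \in N_{k}(X)_{\mathbb{Z}}$, let $t$ be the least positive multiple of $q^{(n-1)!}$ such that $t^{n-k} \geq m$.  Then $tA$ is a very ample divisor, $[(tA)^{n-k}] \not\preceq m\alpha$, and $(tB)^{k} \cdot m\alpha < (tB)^{n}$.  Theorem \ref{introbound} gives $\mc(m\alpha) \leq 2^{n}t^{n}B^{n}/q$.  Finally, $t^{n}/m^{\frac{n}{n-k}} \to 1$ as $m \to \infty$.
\end{proof}

\subsection{Continuity of mobility}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Fix $\alpha \in N_{k}(X)$.  We show that $\mob(\beta)$ has a finite limit as $\beta \in N_{k}(X)_{\mathbb{Q}}$ tends to $\alpha$, where $\beta = \alpha$ is allowed.  Since $k<n$, any sufficiently large multiple $B$ of a very ample divisor satisfies $B^{k} \cdot \alpha < B^{n}$.  Fix such a $B$.  By Corollary \ref{mobbound} with $q=1$, the function $\mob$ is bounded on the rational classes near $\alpha$.

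Suppose that $\alpha$ is not big.  Given $q$, put $A = q^{-(n-1)!}B$.  The class $[A^{n-k}]$ is big by Lemma \ref{bigclasses} (2), so $[A^{n-k}] \not\preceq \alpha$.  Both hypotheses of Corollary \ref{mobbound} are open conditions, so $\mob(\beta) \leq 2^{n}n!B^{n}/q$ for all rational $\beta$ near $\alpha$.  As $q$ is arbitrary, the limit is $0$.

Suppose that $\alpha$ is big, and let $\lambda > 1$ be rational.  For all rational $\beta,\beta'$ close enough to $\alpha$, the class $\lambda\beta - \beta'$ is big.  Lemmas \ref{homogeneity} and \ref{monotonicity} give
\begin{equation*}
\mob(\beta') \leq \lambda^{\frac{n}{n-k}}\mob(\beta).
\end{equation*}
Letting $\lambda \to 1$, we see that the upper and lower limits at $\alpha$ coincide.  Next choose a rational $\epsilon > 0$ such that $\alpha - \epsilon[B^{n-k}]$ is big.  By Lemmas \ref{monotonicity} and \ref{lowerbound}, $\mob(\beta) \geq \epsilon^{\frac{n}{n-k}}$ for rational $\beta$ near $\alpha$.  So the limit is positive.

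Since $N_{k}(X)_{\mathbb{Q}}$ is dense, these limits define a continuous extension of $\mob$ to $N_{k}(X)$, which is positive on the big cone and zero elsewhere.  It is homogeneous of degree $\frac{n}{n-k}$ by Lemma \ref{homogeneity} and continuity.  Any homogeneous extension from $N_{k}(X)_{\mathbb{Z}}$ has this degree, and so agrees with ours on $N_{k}(X)_{\mathbb{Q}}$.  This proves uniqueness.
\end{proof}

\begin{rmk}
Theorem \ref{introbound} also gives a power saving for a class $\alpha \in N_{k}(X)_{\mathbb{Z}}$ which is not big.  Fix a very ample $A$ with $A^{k} \cdot \alpha < A^{n}$, and set $\delta = \frac{1}{(n-k)(n-1)!}$.  Applying the theorem to $m\alpha$ with $q = \lceil m^{\delta} \rceil$ yields
\begin{equation*}
\mc(m\alpha) = O\big(m^{\frac{n}{n-k} - \delta}\big).
\end{equation*}
The saving in \cite[Corollary 5.13]{lehmann16} is in general larger, but its size plays no role in Theorem \ref{maintheorem}.
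\end{rmk}

\begin{thebibliography}{DELV11}

\bibitem[DELV11]{delv11}
O.~Debarre, L.~Ein, R.~Lazarsfeld, and C.~Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. \textbf{147} (2011), 1793--1818.

\bibitem[FL17a]{fl17a}
M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28.

\bibitem[FL17b]{fl17b}
M.~Fulger and B.~Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. \textbf{26} (2017), 43--106.

\bibitem[Ful84]{fulton84}
W.~Fulton, \emph{Intersection theory}, Ergeb. Math. Grenzgeb. (3), vol.~2, Springer, Berlin, 1984.

\bibitem[Gro61]{grothendieck61}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, exp.~221, 249--276.

\bibitem[Jou83]{jouanolou83}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math., vol.~42, Birkh\"auser, Boston, 1983.

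\bibitem[Laz04]{lazarsfeld04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3), vol.~48, Springer, Berlin, 2004.

\bibitem[Leh16]{lehmann16}
B.~Lehmann, \emph{Volume-type functions for numerical cycle classes}, Duke Math. J. \textbf{165} (2016), 3147--3187.  Numbering as in arXiv:1601.03276.

\bibitem[Leh17]{lehmann17}
B.~Lehmann, \emph{Iitaka dimension for cycles}, 2017, arXiv:1708.02957.

\bibitem[Xia15]{xiao15}
J.~Xiao, \emph{Characterizing volume via cone duality}, 2015, arXiv:1502.06450.

\end{thebibliography}

\end{document}
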